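\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\HFh}{\widehat{\mathrm{HF}}}
\newcommand{\CFD}{\widehat{\mathrm{CFD}}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\xl}[1]{\xleftarrow{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Splicing and translating the knot Floer complex]
{Splicing knot complements and translating the knot Floer complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

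\begin{abstract}
Bagherifard and Eftekhary proved that the rank of $\HFh$ of a homology sphere cannot drop when a knot in it is spliced with a knot in a homology sphere $L$-space. We give a short proof which needs neither their case analysis nor immersed curves. Replacing the variables $U,V$ of the knot Floer complex by $U+t,V+t$ deforms the bordered module of the second knot complement to that of a solid torus, and the inequality is the semicontinuity of homology under this deformation.
\end{abstract}
\maketitle

\section{Introduction}

A degree-one map $Y\to Y'$ between closed oriented three-manifolds is surjective on fundamental groups, and one expects $Y$ to be the more complicated manifold by other measures as well. For Heegaard Floer homology this suggests the following question.

\begin{quest}
Does a degree-one map $Y\to Y'$ force $\rank\HFh(Y)\ge\rank\HFh(Y')$?
\end{quest}

Karakurt and Lidman \cite{KL} found an inequality of this kind for the reduced Floer homology of Seifert homology spheres. Splicing gives another family of examples. Write $X_K$ for the exterior of a knot $K$ in a homology sphere. Given $K_1\subset Y_1$ and $K_2\subset Y_2$, the \emph{splice} $Y(K_1,K_2)$ is the union of $X_{K_1}$ and $X_{K_2}$ in which the meridian of each knot is glued to the Seifert longitude of the other. Collapsing $X_{K_2}$ onto a solid torus gives a degree-one map to $Y_1$. We reprove the main theorem of \cite{BE}. As in the splicing formula used there, coefficients are in $\F=\Z/2$.

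\begin{thm}[Bagherifard--Eftekhary]\label{thm:main}
For $i=1,2$, let $K_i$ be a knot in an integral homology sphere $Y_i$, and suppose that $Y_2$ is an $L$-space. Then
\[\rank\HFh(Y(K_1,K_2))\ge\rank\HFh(Y_1).\]
\end{thm}

The proof in \cite{BE} estimates the kernel and cokernel of a large block matrix in a series of cases. The closest other work is that of Hanselman, Rasmussen and Watson \cite[Theorems 1.12 and 7.15]{HRW}, who prove the inequality for arbitrary $Y_2$; Binns and Ghosh \cite{BG} have extended their method. That proof rests on the classification of extendable type~D structures by immersed curves with local systems, and on a geometric pairing theorem. It then simplifies one curve by a sequence of moves, following the intersections near the punctures.

Our argument uses none of this theory. From bordered Floer homology we quote only two earlier results of Lipshitz, Ozsv\'ath and Thurston: the pairing theorem and the formula for $\CFD$ of a knot exterior. The idea is as follows. The knot Floer complex $C$ of $K_2$ is defined over $\F[U,V]$, so it lives on a plane, while $\CFD(X_{K_2})$ sees only its restriction to the axes $UV=0$. The $L$-space hypothesis says that $C$ agrees with the complex of the unknot away from the origin. If we translate the axes so that they miss the origin, the knot therefore becomes invisible, and a deformation can only lower the rank of homology.

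We carry this out with a mapping cone modelled on the surgery formula of Ozsv\'ath and Szab\'o \cite{OS-surgery}. Related ways of passing from $C$ to a bordered invariant appear in \cite{KWZ,Zemke}, and the picture of the axes as the branches of a nodal curve comes from mirror symmetry for the punctured torus \cite{LP}. No result of these papers is needed.

Section~\ref{sec:background} states what we quote and records the consequence of the $L$-space hypothesis. Section~\ref{sec:cone} rewrites $\CFD(X_{K_2})$ as a mapping cone, Section~\ref{sec:translation} translates it, and Section~\ref{sec:proof} deduces the theorem.

\section{Bordered Floer homology and knot complements}\label{sec:background}

The torus algebra $\Alg$ is generated by orthogonal idempotents $\iota_0,\iota_1$ with sum $1$ and elements $\rho_1,\rho_3\in\iota_0\Alg\iota_1$ and $\rho_2\in\iota_1\Alg\iota_0$, subject to $\rho_2\rho_1=\rho_3\rho_2=0$. We write $\rho_{12}=\rho_1\rho_2$, and so on. By a \emph{module} we mean an ungraded differential left $\Alg$-module which, as an $\Alg$-module, is a direct sum (possibly infinite) of copies of $\Alg\iota_0$ and $\Alg\iota_1$. Thus each generator has type $\iota_0$ or $\iota_1$. An arrow $c\xr{\rho}c'$ contributes $\rho c'$ to $\partial c$. A bordered manifold $M$ with torus boundary has a finitely generated module $\CFD(M)$, defined up to homotopy equivalence \cite{LOT}.

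\begin{prop}[{\cite[Theorem 1]{LOT-mor}}]\label{prop:pairing}
For bordered manifolds $M,M'$ with torus boundary,
\[\HFh(-M\cup_\partial M')\cong H_*\Hom_\Alg\big(\CFD(M),\CFD(M')\big).\]
\end{prop}

From now on $K$ is a knot in a homology sphere $L$-space $Y$, and $O$ is the unknot in $S^3$. Their exteriors carry the Seifert framing. Put $S=\F[U,V]$. Let $C$ be a reduced model of the knot Floer complex of $K$ \cite{OS-knots}, written as a finitely generated free complex over $S$: an arrow of $\mathrm{CFK}^\infty$ which lowers the filtrations $(i,j)$ by $(a,b)$ has coefficient $U^aV^b$. The differential preserves the Alexander grading $A$, where $A(U)=-1$ and $A(V)=1$. Set $\Ch=C/(U,V)C$.

Vertically and horizontally simplified bases give homogeneous bases $\xi_0,\dots,\xi_{2m}$ of $C/UC$ over $\F[V]$ and $\eta_0,\dots,\eta_{2m}$ of $C/VC$ over $\F[U]$, in which the only nonzero differentials are
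\begin{equation}\label{eq:bases}
\partial\xi_{2j-1}=V^{k_j}\xi_{2j},\qquad
\partial\eta_{2j-1}=U^{\ell_j}\eta_{2j}\qquad(1\le j\le m),
\end{equation}
with $k_j,\ell_j\ge1$. Moreover $A(\xi_0)=-A(\eta_0)=\tau$, where $\tau=\tau(K)$. We use the same letters for the two resulting bases of $\Ch$. The next formula is \cite[Theorems 11.26 and A.11]{LOT}, in the form given for homology sphere $L$-spaces in \cite[Section 2.4]{HL}.

\begin{prop}\label{prop:LOT}
Suppose $\tau\ge0$. For a suitable choice of such bases, $\CFD(X_K)$ is homotopy equivalent to the following module. Its generators of type $\iota_0$ span $\Ch$. Its generators of type $\iota_1$, drawn as $\circ$, and its arrows form the chains
\begin{align*}
&\xi_{2j}\xr{\rho_{123}}\circ\xr{\rho_{23}}\cdots\xr{\rho_{23}}\circ\xl{\rho_1}\xi_{2j-1}
&&(k_j\text{ generators }\circ),\\
&\eta_{2j-1}\xr{\rho_3}\circ\xr{\rho_{23}}\cdots\xr{\rho_{23}}\circ\xr{\rho_2}\eta_{2j}
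&&(\ell_j\text{ generators }\circ),\\
&\eta_0\xr{\rho_3}\circ\xr{\rho_{23}}\cdots\xr{\rho_{23}}\circ\xl{\rho_1}\xi_0
&&(2\tau\text{ generators }\circ).
\end{align*}
When $\tau=0$, the last chain is replaced by $\xi_0\xr{\rho_{12}}\eta_0$.
\end{prop}

Here and below, the arrows leaving the $\xi$'s and those leaving the $\eta$'s define two linear maps on $\Ch$, which are added. We next make precise that $C$ is trivial away from the origin.

\begin{lem}\label{lem:Lspace}
There are homotopy equivalences $\phi_U\colon C[U^{-1}]\to S[U^{-1}]$ and $\phi_V\colon C[V^{-1}]\to S[V^{-1}]$ preserving $A$, an integer $p$ which is a power of $2$, cycles $c_U,c_V\in C$, and $S$-linear chain maps $\gamma_U,\gamma_V\colon C\to S$, such that
\begin{equation}\label{eq:Lspace}
\phi_{W'}(c_W)=W^p\quad\text{and}\quad\gamma_W\simeq W^p\phi_{W'}
\qquad\text{for all }W,W'\in\{U,V\}.
\end{equation}
The homotopies are $S$-linear maps from $C$ to $S[W'^{-1}]$.
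\end{lem}

\begin{proof}
In Alexander grading zero, $C[V^{-1}]$ and $C[U^{-1}]$ are the subcomplexes $\{i\le0\}$ and $\{j\le0\}$ of $\mathrm{CFK}^\infty$. Both are free over $\F[UV]$ and compute $\HF^-(Y)$ with its Maslov grading. As $Y$ is an $L$-space, both are homotopy equivalent to $\F[UV]$. Extending scalars gives $\phi_W$, with homotopy inverse $1\mapsto e_W$ for some cycle $e_W\in C[W^{-1}]$. The cycles $e_U$ and $e_V$ represent nonzero classes of the same degree in $\HF^\infty(Y)\cong\F[(UV)^{\pm1}]$. They are therefore homologous once $U$ and $V$ are both inverted, and so $\phi_{W'}(e_W)=1$ for all $W,W'$.

Take $p$ so large that $c_W=W^pe_W$ lies in $C$ and $\gamma_W=W^p\phi_W$ maps $C$ into $S$. Then $\phi_{W'}(c_W)=W^p$. Since $e_{W'}\phi_{W'}\simeq\mathrm{id}$ on $C[W'^{-1}]$, we also have $\gamma_W\simeq\gamma_W(e_{W'})\,\phi_{W'}=W^p\phi_{W'}$.
\end{proof}

For the unknot we take $C=S$ and $\phi_U=\phi_V=\mathrm{id}$.

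\section{Splicing and a mapping cone formula}\label{sec:cone}

Define modules $\sA$ and $\sB$ with generators $a_i$ and $b_i$ for $i\in\Z$, all of type $\iota_1$ except $a_0$, by
\begin{align*}
\sA&\colon\quad\cdots\xr{\rho_{23}}a_{-2}\xr{\rho_{23}}a_{-1}\xr{\rho_2}a_0\xr{\rho_{123}}a_1\xr{\rho_{23}}a_2\xr{\rho_{23}}\cdots,\\
\sB&\colon\quad\cdots\xr{\rho_{23}}b_{-1}\xr{\rho_{23}}b_0\xr{\rho_{23}}b_1\xr{\rho_{23}}\cdots.
\end{align*}
Let $T$ be the automorphism $b_i\mapsto b_{i+1}$ of $\sB$. Define $\Alg$-linear maps $x,y\colon\sA\to\sA$ and $h,v\colon\sA\to\sB$ by the table
\[
\begin{array}{c|cccc}
&x&y&h&v\\ \hline
a_i\ (i<0)&a_{i-1}&0&b_{i+1}&0\\
a_0&\rho_3a_{-1}&\rho_1a_1&\rho_3b_1&\rho_1b_0\\
a_i\ (i>0)&0&a_{i+1}&0&b_i
\end{array}
\]
These are chain maps. Only $a_{-1}$ and $a_0$ need checking, and there one uses $\rho_2\rho_3=\rho_{23}$, $\rho_1\rho_{23}=\rho_{123}$ and $\rho_2\rho_1=\rho_3\rho_2=0$. The table also gives
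\begin{equation}\label{eq:relations}
xy=yx=0,\qquad vx=0,\quad vy=Tv,\qquad hx=T^{-1}h,\quad hy=0.
\end{equation}

Let $(U,V)$ act on $\sA$ as $(x,y)$. By \eqref{eq:relations}, $v$ is $S$-linear when $(U,V)$ acts on $\sB$ as $(0,T)$, and $h$ is $S$-linear when it acts as $(T^{-1},0)$. The first action inverts $V$ and the second inverts $U$. Using these respective actions, we obtain chain maps $C\otimes_S\sA\to\sB$,
\begin{equation}\label{eq:vh}
v_K(c\otimes a)=\phi_V(c)\,v(a),\qquad h_K(c\otimes a)=\phi_U(c)\,h(a).
\end{equation}
Set $P(K)=\Cone(v_K+h_K)$. In particular, $P(O)=\Cone(v+h\colon\sA\to\sB)$.

\begin{prop}\label{prop:cone}
If $\tau\ge0$, then $P(K)$ is homotopy equivalent to $\CFD(X_K)$.
\end{prop}

\begin{proof}
Since $xy=0$, only $C/UVC$ matters. This is the fibre product of $C/UC$ and $C/VC$ over $\Ch$. The two simplified bases therefore identify it with $\Ch\otimes S/(UV)$, the differential being the sum of the two maps in \eqref{eq:bases}. Hence $C\otimes_S\sA=\Ch\otimes_\F\sA$.

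The map $v_K$ depends only on $\phi_V$ modulo $U$. By \eqref{eq:bases} and the grading, this reduction is homotopic to the map which sends $\xi_0$ to $V^\tau$ and the other $\xi$'s to zero. Likewise, $\phi_U$ modulo $V$ is homotopic to the map which sends $\eta_0$ to $U^\tau$ and the other $\eta$'s to zero. Homotopic maps have isomorphic cones, so we may use these representatives. Besides the arrows coming from the differentials of $\sA$ and $\sB$, the cone then has exactly the following arrows, where $i,j\ge1$:
\begin{align*}
\xi_{2j-1}a_i&\xr{1}\xi_{2j}a_{i+k_j},&
\xi_{2j-1}a_0&\xr{\rho_1}\xi_{2j}a_{k_j},\\
\eta_{2j-1}a_{-i}&\xr{1}\eta_{2j}a_{-i-\ell_j},&
\eta_{2j-1}a_0&\xr{\rho_3}\eta_{2j}a_{-\ell_j},\\
\xi_0a_i&\xr{1}b_{\tau+i},&
\xi_0a_0&\xr{\rho_1}b_\tau,\\
\eta_0a_{-i}&\xr{1}b_{1-\tau-i},&
\eta_0a_0&\xr{\rho_3}b_{1-\tau}.
\end{align*}

We cancel the left column. Let $Q$ be the submodule generated by its sources $e$ and their boundaries $\partial e$. Its targets are distinct, because $\tau\ge0$, and none of them is a source. Each $\partial e$ equals the corresponding target modulo the nilpotent ideal $(\rho_1,\rho_2,\rho_3)$, so the $\partial e$ may replace the targets as generators. Thus $Q$ is contractible and is a summand of the underlying $\Alg$-module, whence $P(K)\simeq P(K)/Q$. The quotient is generated by $\Ch a_0$ together with
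\[
\xi_{2j}a_1,\dots,\xi_{2j}a_{k_j};\qquad
\eta_{2j}a_{-\ell_j},\dots,\eta_{2j}a_{-1};\qquad
b_{1-\tau},\dots,b_\tau.
\]
In the quotient the sources $e$ vanish, and the relations $\partial e=0$ give
\[\xi_{2j}a_{k_j+1}=0,\qquad b_{\tau+1}=0,\qquad b_{-\tau}=\rho_2\,\eta_0a_0.\]
The three lists of generators, joined to $\Ch a_0$ by the right column and by the differential of $\sA$, now form the three chains of Proposition~\ref{prop:LOT}. When $\tau=0$ the last list is empty, and $\rho_1b_0=\rho_{12}\,\eta_0a_0$ and $\rho_3b_1=0$, as required.
\end{proof}

\section{Splicing and translation of the knot Floer complex}\label{sec:translation}

Fix $r\ge1$ and put $\Lambda=\F[t]/(t^r)$. We repeat the construction of $P(K)$ with $\sA_r=\sA\otimes\Lambda$ and $\sB_r=\sB\otimes\Lambda$, adding $t$ to both variables. That is, $(U,V)$ acts on $\sA_r$ as
\[(x+t,\ y+t),\]
and its two actions on $\sB_r$ are $(t,\,T+t)$ and $(T^{-1}+t,\,t)$. The maps $v$ and $h$ remain $S$-linear, and $T^{\pm1}+t$ is invertible because $t$ is nilpotent. So \eqref{eq:vh} again defines chain maps, and we set
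\[P_r(K)=\Cone\big(v_K+h_K\colon C\otimes_S\sA_r\to\sB_r\big).\]
This module is free over $\Lambda$, and its differential is $\Lambda$-linear. For the unknot the actions of $S$ play no role. Hence
\begin{equation}\label{eq:deformation}
P_r(K)/tP_r(K)=P(K)\qquad\text{and}\qquad P_r(O)=P(O)\otimes\Lambda.
\end{equation}

\begin{lem}\label{lem:factor}
With $p$ as in Lemma~\ref{lem:Lspace}, multiplication by $t^{8p}$ on $P_r(O)$ is a composite of $\Alg$-linear chain maps $P_r(O)\to P_r(K)\to P_r(O)$.
\end{lem}

\begin{proof}
Consider the endomorphisms $z_U=y^p$ and $z_V=t^p$ of $\sA_r$. They commute with each other and with $S$. Since $p$ is a power of $2$ and $xy=0$, on $\sA_r$ we have
\begin{equation}\label{eq:key}
U^pz_U+V^pz_V=(x^p+t^p)y^p+(y^p+t^p)t^p=t^{2p}.
\end{equation}
This identity expresses that the translated axes miss the origin. Define chain maps $f\colon\sA_r\to C\otimes_S\sA_r$ and $g\colon C\otimes_S\sA_r\to\sA_r$ by
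\[
f(a)=\sum_{W\in\{U,V\}}c_W\otimes z_Wa,\qquad
g(c\otimes a)=\sum_{W\in\{U,V\}}\gamma_W(c)\,z_Wa.
\]
By \eqref{eq:Lspace}, \eqref{eq:key} and the $S$-linearity of $v$,
\[
v_Kf=v\circ\sum_WW^pz_W=t^{2p}v,\qquad
vg=\sum_W\gamma_W\otimes vz_W\simeq\sum_WW^p\phi_V\otimes vz_W=t^{2p}v_K.
\]
In the same way $h_Kf=t^{2p}h$ and $hg\simeq t^{2p}h_K$. These homotopies are obtained by tensoring those of \eqref{eq:Lspace} with $vz_W$ or $hz_W$, so they are linear over $\Alg$ and $\Lambda$. Let $\kappa$ be their sum, a homotopy between $(v+h)g$ and $t^{2p}(v_K+h_K)$. We obtain chain maps of cones
\[
F=\begin{pmatrix}f&0\\0&t^{2p}\end{pmatrix}\colon P_r(O)\to P_r(K),\qquad
G=\begin{pmatrix}g&0\\ \kappa&t^{2p}\end{pmatrix}\colon P_r(K)\to P_r(O).
\]
By \eqref{eq:Lspace} we have $\gamma_W(c_{W'})=W^pW'^p$, so $gf=(U^pz_U+V^pz_V)^2=t^{4p}$. Therefore
\[
GF=\begin{pmatrix}t^{4p}&0\\ \kappa f&t^{4p}\end{pmatrix},
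\]
and in characteristic two this gives $(GFG)\circ F=(GF)^2=t^{8p}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be any compact connected oriented three-manifold with torus boundary. Let $Z=M\cup X_K$ be any oriented gluing, and let $Z_0=M\cup X_O$ be obtained from the same identification of meridian and longitude. We show that
\begin{equation}\label{eq:general}
\rank\HFh(Z)\ge\rank\HFh(Z_0).
\end{equation}
This includes the theorem. Indeed, for the splice we have $M=X_{K_1}$ and $K=K_2$, and the longitude of $O$, which bounds a disk in the solid torus $X_O$, is glued to the meridian of $K_1$. Thus $Z_0=Y_1$.

Reversing all orientations preserves both ranks in \eqref{eq:general} and changes the sign of $\tau$, so we may assume $\tau\ge0$. Parametrize $\partial M$ according to the gluing, and for a module $P$ put
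\[\Hbb(P)=H_*\Hom_\Alg\big(\CFD(-M),P\big).\]
As $\CFD(-M)$ is projective over $\Alg$, this functor turns short exact sequences into exact triangles. Propositions~\ref{prop:pairing} and~\ref{prop:cone} give $\Hbb(P(K))\cong\HFh(Z)$ and $\Hbb(P(O))\cong\HFh(Z_0)$.

Take $r>8p$. By \eqref{eq:deformation}, the powers of $t$ filter $P_r(K)$ with $r$ successive quotients, each isomorphic to $P(K)$. Hence
\[\rank\Hbb(P_r(K))\le r\cdot\rank\HFh(Z).\]
Also by \eqref{eq:deformation}, $\Hbb(P_r(O))\cong\HFh(Z_0)\otimes\Lambda$. Multiplication by $t^{8p}$ on this space has rank $(r-8p)\cdot\rank\HFh(Z_0)$, and by Lemma~\ref{lem:factor} it factors through $\Hbb(P_r(K))$. Therefore
\[(r-8p)\cdot\rank\HFh(Z_0)\le r\cdot\rank\HFh(Z).\]
Since $p$ does not depend on $r$, dividing by $r$ and letting $r\to\infty$ proves \eqref{eq:general}.
\end{proof}

The proof places no restriction on $M$ or on the gluing map. It does need the $L$-space hypothesis, since without it $C$ is not trivial along the axes, and so it does not recover the result of \cite{HRW} for arbitrary $Y_2$.

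\begin{thebibliography}{99}

\bibitem{BE} N. Bagherifard and E. Eftekhary, \emph{Heegaard Floer homology, degree-one maps and splicing knot complements}, arXiv:1801.05722.

\bibitem{BG} F. Binns and S. Ghosh, \emph{Degree-1 maps and rank inequalities in Heegaard Floer homology}, arXiv:2504.19871.

\bibitem{HRW} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024), 391--498.

\bibitem{HL} M. Hedden and A. S. Levine, \emph{Splicing knot complements and bordered Floer homology}, J. Reine Angew. Math. \textbf{720} (2016), 129--154.

\bibitem{KL} \c{C}. Karakurt and T. Lidman, \emph{Rank inequalities for the Heegaard Floer homology of Seifert homology spheres}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7291--7322.

\bibitem{KWZ} A. Kotelskiy, L. Watson and C. Zibrowius, \emph{A mnemonic for the Lipshitz--Ozsv\'ath--Thurston correspondence}, arXiv:2005.02792.

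\bibitem{LP} Y. Lekili and T. Perutz, \emph{Arithmetic mirror symmetry for the 2-torus}, arXiv:1211.4632.

\bibitem{LOT} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1216.

\bibitem{LOT-mor} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Heegaard Floer homology as morphism spaces}, Quantum Topol. \textbf{2} (2011), 381--449.

\bibitem{OS-knots} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem{OS-surgery} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem{Zemke} I. Zemke, \emph{Bordered manifolds with torus boundary and the link surgery formula}, arXiv:2109.11520.

\end{thebibliography}

\end{document}
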